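\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Alg}{\mathcal{A}_{\sinh}}
\newcommand{\topk}{\textsc{Top-K}}

\title{The sharp competitive ratio of the top-$K$ ranking problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the top-$K$ ranking problem, every pair among $n$ items is compared $r$ times, the outcomes follow an unknown strongly stochastically transitive (SST) matrix, and the goal is to name the $k$ best items. The competitive ratio of an algorithm is the largest factor by which its sample complexity exceeds that of an algorithm tailored to the instance. Chen, Gopi, Mao and Schneider showed that the best possible ratio lies between $\Omega(\sqrt n/\log n)$ and $O(\sqrt n\log n)$. We determine it up to a factor $1+o(1)$. For every $k$ and every fixed error probability $\delta<1/2$, the optimal ratio is
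\[
(1+o(1))\,\frac{\kappa\sqrt n}{\Phi^{-1}(1-\delta)},\qquad \kappa=\max_{x>0}\frac{x}{\sqrt{\sinh x}}=1.051\ldots,
\]
where $\Phi$ is the standard normal distribution function. At success probability $3/4$ this is $(1.558\ldots+o(1))\sqrt n$. A single linear time algorithm, which does not need to know $\delta$, attains this ratio over all SST matrices.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Tournaments, crowdsourced evaluations and recommender systems all produce noisy comparisons between pairs of items, and often one only wants to know which few items are best. In the non-active version of this question, each pair among $n$ items is compared $r$ times, after which the top $k$ items must be named. The strong stochastic transitivity (SST) model assumes very little about the noise: a better item is at least as likely as a worse one to beat any given opponent.

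SST instances vary greatly in difficulty. Chen, Gopi, Mao and Schneider \cite{CGMS} therefore proposed to compare an algorithm, instance by instance, with the best algorithm that knows the matrix of comparison probabilities but not the labels of the items. The worst ratio between the two sample complexities is the \emph{competitive ratio}. They gave a linear time algorithm with ratio $O(\sqrt n\log n)$ and proved that every algorithm has ratio $\Omega(\sqrt n/\log n)$.

In this paper, we close this gap and find the leading constant. At the success probability $3/4$ used in \cite{CGMS}, the optimal competitive ratio is $(1.558\ldots+o(1))\sqrt n$ for every $1\le k\le n-1$, and it is attained in linear time. We find the corresponding constant for every fixed success probability above $1/2$. The comparison probabilities may be arbitrarily close or equal to $0$ and $1$.

Our main tool is a charging argument. The probability that our algorithm misorders two items is charged to the probability that the tailored algorithm exchanges those same two items in its output. The latter events are disjoint, so the union bound over all pairs costs nothing. Most of the work goes into justifying this charge when some comparison probabilities are extreme.

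\subsection{Related Work}

Shah et al.\ \cite{SBGW} studied estimation under the SST model, and Shah and Wainwright \cite{SW} analyzed top-$K$ recovery by counting wins. The closest work to ours is \cite{CGMS}, whose bounds and numbering we quote from the arXiv version. We know of no later improvement of those bounds. We take three things from that paper: the reduction to the two-row \emph{domination} problem, a selection procedure for tournaments, and the design of hard instances in which a random set of about $\sqrt n$ columns is perturbed around distinct base values. For domination with probabilities bounded away from $0$ and $1$, the sum of cubes algorithm of \cite{CGMS} already has ratio $O(\sqrt n)$. It is a precursor of our statistic.

To obtain a sharp constant for two rows, we pair a sparse product prior with the test that linearizes its likelihood ratio. This method is due to Ingster; see Ingster and Suslina \cite{ISbook}, and \cite{ISpos} for nonnegative signals. Ordering the columns by their sums and then comparing rows on groups of columns is the idea behind the two-dimensional sorting of Mao, Pananjady and Wainwright \cite{MPW}, which was refined in \cite{LM,PCV}. Those papers bound estimation losses and do not address the competitive ratio of exact recovery.

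Top-$K$ recovery has also been studied in parametric models \cite{CFMW} and with actively chosen comparisons \cite{CLM,GR}. An active analogue of domination is treated in \cite{SVC}.

\section{Preliminaries and Problem Setup}\label{sec:prelim}

\begin{definition}
A matrix $\bP\in[0,1]^{n\times n}$ is a \emph{comparison matrix} if $\bP_{ij}+\bP_{ji}=1$ for all $i,j$. It is \emph{SST} if moreover $\bP_{ic}\ge \bP_{jc}$ for all $i<j$ and all $c$; equivalently, if each row is nondecreasing.
\end{definition}

Whenever we change an entry of a comparison matrix, the transposed entry changes with it.

\begin{definition}
An instance of \topk\ is a triple $S=(n,k,\bP)$ with $1\le k\le n-1$ and $\bP$ an SST matrix. The item of rank $i$ gets the label $\pi(i)$, for a uniformly random permutation $\pi$. Each pair of items is compared $r$ times, all comparisons are independent, and rank $i$ beats rank $j$ with probability $\bP_{ij}$. An algorithm sees $k$ and the labelled outcomes, and succeeds if it outputs $\{\pi(1),\dots,\pi(k)\}$.
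\end{definition}

We call $r$ the number of samples. Let $r_{min}(S,A,p)$ be the least positive integer $r_0$ such that algorithm $A$ succeeds on $S$ with probability at least $p$ for all $r\ge r_0$ (infinite if there is none). Let $r_{min}(S,p)=\min_A r_{min}(S,A,p)$.

\begin{remark}
The formal definition in \cite{CGMS} samples the ordered pairs $(i,j)$ and $(j,i)$ separately, which amounts to allowing only even $r$. Our upper bound holds for every $r$ above a threshold, and our lower bound may use any sufficiently large $r$. Both results therefore hold under that convention too.
\end{remark}

\paragraph{Symmetries.} An algorithm is \emph{symmetric} if relabelling its input relabels the distribution of its output in the same way. A preliminary random relabelling makes any algorithm symmetric without changing its success probability. When analyzing symmetric algorithms we take $\pi$ to be the identity, and write $X_{ijt}=1-X_{jit}$ for the indicator that $i$ wins its $t$-th comparison with $j$.

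The \emph{mirror image} of an instance is obtained by reversing the ranking and every outcome. Its matrix has entries $1-\bP_{n+1-i,n+1-j}$, and its top set is the complement of the original one.

\paragraph{Conventions.} In the rest of this section and in Sections \ref{sec:instance}--\ref{sec:topk}, $\delta\in(0,1/2)$ and $\eps>0$ are fixed, $n$ is sufficiently large, and $r,s$ are positive integers with
\[
r/s=\Theta(\sqrt n).
\]
Our algorithm will have $r$ samples and the tailored algorithm will have $s$. Asymptotic notation may depend on $\delta$ and $\eps$, but is uniform in $k,\bP,r,s$ and in all indices. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$; we freely intersect polynomially many such events. We set
\[
L=\ln n,\qquad \gamma=L^{-4},\qquad \tau=L^{-20},\qquad m=\lceil\tau n\rceil .
\]

For $p,q\in[0,1]$, define
\[
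\sigma(p,q)=p(1-q)+q(1-p),\qquad \beta(p,q)=\frac{|p-q|}{\sigma(p,q)},\qquad \chi(p,q)=\frac{(p-q)^2}{\sigma(p,q)},
\]
with $\beta=\chi=0$ when $\sigma=0$. Independent coins with means $p\ge q$ disagree with probability $\sigma$, and given that they disagree, their difference has mean $\beta$. Note that $\chi=\beta|p-q|=\beta^2\sigma$, and that all three functions are invariant under $(p,q)\mapsto(1-p,1-q)$.

\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item[(a)] If $q\le t\le p$, then $\chi(p,q)\ge\chi(p,t)+\chi(t,q)$.
\item[(b)] $(\sqrt p-\sqrt q)^2\le\chi(p,q)$. In particular, $p\le 2q+2\chi(p,q)$.
\item[(c)] The total variation distance between sequences of independent bits with means $(p_i)$ and $(q_i)$ is at most $\sum_i|p_i-q_i|$, and at most $(2\sum_i\chi(p_i,q_i))^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p>q$ we have $\frac{1-\beta}{1+\beta}=\frac{q(1-p)}{p(1-q)}$, so $\beta$ does not decrease when the interval $[q,p]$ grows. As $\chi=\beta|p-q|$, this gives (a). Part (b) follows from $\sigma\le(\sqrt p+\sqrt q)^2$. Applying (b) also to $(1-p,1-q)$ bounds the squared Hellinger distance between the two coins by $2\chi$, so (c) follows from Fact \ref{fact:tv}.
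\end{proof}

\begin{definition}
Let $d(i,j)=\sum_{c=1}^n\chi(\bP_{ic},\bP_{jc})$. Items $i$ and $j$ are \emph{close} if
\[
s\,d(i,j)\le L^{2/3}\qquad\text{and}\qquad r\chi(\bP_{ic},\bP_{jc})\le L^{3/2}\ \text{ for all } c\in[n].
\]
\end{definition}

If $i<j$ are close, then by Lemma \ref{lem:chi}(a) so are any two items of $[i,j]$. Taking $c=j$ shows that close items satisfy
\begin{equation}\label{eq:direct}
2r\,(\bP_{ij}-1/2)^2\le L^{3/2}.
\end{equation}

\section{Main Results}

Let $x_0=1.915\ldots$ be the positive solution of $x=2\tanh x$. It maximizes $x/\sqrt{\sinh x}$ over $x>0$. We write
\[
a=\sqrt{x_0},\qquad \kappa=\frac{x_0}{\sqrt{\sinh x_0}}=1.051\ldots,\qquad z=\Phi^{-1}(1-\delta).
\]
Our upper bound, which improves \cite[Theorem 3.1]{CGMS}, is the following. Running times count arithmetic operations, square roots and uniform random draws at unit cost.

\begin{theorem}\label{thm:ub}
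There is an algorithm $\Alg$ for \topk, running in time $O(n^2r)$, with the following property. For all $\delta\in(0,1/2)$ and $\eps>0$, every instance $S$ with $n\ge n_0(\delta,\eps)$ items satisfies
\[
r_{min}(S,\Alg,1-\delta)\le(1+\eps)\,\frac{\kappa\sqrt n}{z}\;r_{min}(S,1-\delta).
\]
\end{theorem}

Our lower bound, which improves \cite[Theorem 3.2]{CGMS}, matches it for each $k$ separately.

\begin{theorem}\label{thm:lb}
Let $\delta\in(0,1/2)$, $\eps>0$, $n\ge n_0(\delta,\eps)$ and $1\le k\le n-1$. For every algorithm $A$ there is an instance $S=(n,k,\bP)$, with all entries of $\bP$ in $[1/4,3/4]$ and $r_{min}(S,1-\delta)<\infty$, such that
\[
r_{min}(S,A,1-\delta)\ge(1-\eps)\,\frac{\kappa\sqrt n}{z}\;r_{min}(S,1-\delta).
\]
\end{theorem}

For $\delta=1/4$ we have $z=0.6744\ldots$ and $\kappa/z=1.558\ldots$. Both theorems are asymptotic in $n$ with $\delta$ fixed, and the value of $n_0$ that our proof of Theorem \ref{thm:ub} gives is very large.

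\subsection{Main Techniques and Overview}

We first describe the argument informally. Fix $u\le k<v$, and suppose for now that the data are approximately Gaussian. Put $\zeta^2=s\,d(u,v)$. Let $e_{uv}$ be the probability that the tailored algorithm outputs the top set with $u$ replaced by $v$. Then $\sum_{u,v}e_{uv}\le\delta$, and the Neyman--Pearson lemma gives $e_{uv}\ge\Phi(z-2\zeta)$. On the other hand, with $r=\kappa\sqrt n\,s/z$ samples, a statistic built from the hyperbolic sine orders $u$ and $v$ with error at most about $\Phi(-\zeta^2/z)$, without knowing $\bP$. Since
\begin{equation}\label{eq:amgm}
\zeta^2/z\ \ge\ 2\zeta-z,
\end{equation}
this error is at most about $e_{uv}$, and the errors of all pairs add up to about $\delta$.

This reasoning fails on \emph{skewed} columns $c$, such as those with $\bP_{uc}>0=\bP_{vc}$. A single win against such a $c$ can distinguish $u$ from any number of rivals. To use such a win, however, the tailored algorithm must recognize the label of $c$. We prove a dichotomy. Some skewed columns are \emph{hidden} among many similar items against which $u$ and $v$ both win occasionally, and these are useless to the tailored algorithm. The others can be located approximately by our algorithm. If they matter at all, it then orders $u$ and $v$ almost without error.

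In Section \ref{sec:instance}, we show that hidden columns are useless and deduce the lower bound on $e_{uv}$. In Section \ref{sec:dom}, we analyze our tests for two rows. In Section \ref{sec:topk}, we give the algorithm, prove the other half of the dichotomy, and establish Theorem \ref{thm:ub}. Section \ref{sec:hard} proves Theorem \ref{thm:lb} and can be read independently.

\section{Lower bounds on the error of a tailored algorithm}\label{sec:instance}

\subsection{Hidden columns and hard pairs}

The first definition says that $l$ resembles $w$, and seldom produces an outcome that is very rare for $w$.

\begin{definition}
For $l<w$ let $\cR(l,w)=\{c: r\bP_{wc}\le\tau\}$, and for $l>w$ let $\cR(l,w)=\{c: r(1-\bP_{wc})\le\tau\}$. We say that $l$ \emph{blends with} $w$ if they are close and
\[
s\sum_{c\in\cR(l,w)}|\bP_{lc}-\bP_{wc}|\le\gamma .
\]
\end{definition}

Consider a close pair $u\le k<v$. Write $p_c=\bP_{uc}\ge q_c=\bP_{vc}$, and let $\sigma_c,\beta_c,\chi_c$ be the values of $\sigma,\beta,\chi$ at $(p_c,q_c)$. Call a column $c\notin\{u,v\}$ \emph{regular} if $\beta_c\le1/L$, and \emph{skewed} otherwise.

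A skewed column has $r\sigma_c=r\chi_c/\beta_c^2\le L^{7/2}$. Since $\sigma(p,q)\ge1/2$ whenever $q\le1/2\le p$, it has either $p_c<1/2$ or $q_c>1/2$. We call it \emph{low} in the first case and \emph{high} in the second. Mirroring exchanges the two kinds. A low column has $\sigma_c\ge p_c$, and hence
\begin{equation}\label{eq:low}
c<u,\qquad rp_c\le r\sigma_c\le L^{7/2},\qquad q_c<(1-1/L)\,p_c .
\end{equation}
Let $c_0$ be the first column with $rq_{c_0}>\tau$. It exists because $q_v=1/2$.

\begin{definition}
A low column $l$ is \emph{hidden} if it blends with some $w$ such that at least $m$ ranks $c\ge c_0$ lie strictly between $l$ and $w$. A high column is hidden if it is hidden in the mirror image. A pair $u\le k<v$ is \emph{hard} if it is close and
\[
s\sum_{c\text{ skewed and not hidden}}(p_c-q_c)\le 1/L .
\]
\end{definition}

For the rest of this section, let $A^*$ be a symmetric algorithm that succeeds on $S$ with probability at least $1-\delta$ given $s$ samples. For $u\le k<v$, put $T_{uv}=([k]\setminus\{u\})\cup\{v\}$ and $e_{uv}=\Pr_{\bP}[A^*\text{ outputs }T_{uv}]$. The sets $T_{uv}$ are distinct wrong answers, so
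\begin{equation}\label{eq:budget}
\sum_{u\le k<v}e_{uv}\le\delta .
\end{equation}
For a hard pair, define $\zeta_{uv}\ge0$ by $\zeta_{uv}^2=s\sum_{c\text{ regular}}\chi_c$. Our goal is the following theorem.

\begin{theorem}\label{thm:charge}
Let $(u,v)$ be a hard pair and $\zeta=\zeta_{uv}$. Then:
\begin{enumerate}
\item[(a)] $\zeta\ge(1-2\delta)/3$;
\item[(b)] $e_{uv}\ge\frac14\exp(-3\zeta^2-5\zeta)$;
\item[(c)] if $\zeta$ is at most a fixed constant, then $e_{uv}\ge\Phi(z-2\zeta)-o(1)$.
\end{enumerate}
\end{theorem}

\subsection{Hidden columns have little influence}

Fix a close pair $u\le k<v$. Let $\mathcal B$ be the set of comparison matrices, not necessarily SST, obtained from $\bP$ by giving the entries $(u,c)$ and $(v,c)$ arbitrary values in $[q_c,p_c]$ for each skewed $c$. Let $\cE$ be the event that $A^*$ outputs $[k]$, and let $\psi(\bP')=\Pr_{\bP'}[\cE]$. This is a polynomial in the entries of $\bP'$.

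Fix $\bP'\in\mathcal B$, $i\in\{u,v\}$ and a skewed column $l$. For $b\in\{0,1\}$, let $Q^b$ be the law of $s$ samples from $\bP'$ after a uniformly random one of $X_{il1},\dots,X_{ils}$ is overwritten by $b$. The product rule gives
\begin{equation}\label{eq:derivative}
\frac{\partial\psi}{\partial\bP'_{il}}=s\,\big(Q^1(\cE)-Q^0(\cE)\big).
\end{equation}
This is always at most $s$ in absolute value. For hidden columns it is much smaller.

\begin{lemma}\label{lem:hidden}
If $l$ is hidden, then $|Q^1(\cE)-Q^0(\cE)|\le3\gamma$.
\end{lemma}
\begin{proof}
By mirroring, we may assume that $l$ is low. Let $w$ be as in the definition of a hidden column, and let $\cR=\cR(l,w)$. We construct a law $Q$, independent of $b$, with $|Q^b(\cE)-Q(\cE)|\le\gamma+o(\gamma)$ for both values of $b$.

\medskip\noindent\textbf{Step 1: a block of nearly identical items.}
The ranks $c\ge c_0$ strictly between $l$ and $w$ contain at least $n^{0.05}$ disjoint intervals of $\lceil n^{0.9}\rceil$ ranks each. By Lemma \ref{lem:chi}(a) and averaging, one such interval $J$ satisfies
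\begin{equation}\label{eq:block}
s\,d(\min J,\max J)+s\sum_{c\in J}\chi(\bP_{lc},\bP_{wc})\le\frac{2s\,d(l,w)}{n^{0.05}}=n^{-\Omega(1)}.
\end{equation}
Every $j\in J$ is close to $l$, so $r\chi(p_j,p_l)=r\chi(\bP_{ju},\bP_{lu})\le L^{3/2}$. Lemma \ref{lem:chi}(b) and \eqref{eq:low} give $rp_j\le L^4$. In particular $p_j<1/2$, so $j<u\le k$. Since also $j\ge c_0$,
\begin{equation}\label{eq:rates}
\tau/r<q_j\le\bP'_{uj},\bP'_{vj}\le p_j\le L^4/r\qquad(j\in J).
\end{equation}
Let $Q^b_j$ be the image of $Q^b$ under exchanging the labels $l$ and $j$. Both labels lie in $[k]$ and $A^*$ is symmetric, so
\begin{equation}\label{eq:relabel}
Q^b_j(\cE)=Q^b(\cE)\qquad(j\in J).
\end{equation}

\medskip\noindent\textbf{Step 2: the reference law.}
Fix $j_0\in J$. Let $Q$ be the law of $s$ samples from the matrix obtained from $\bP'$ by replacing its entry $(l,c)$ with $\bP'_{j_0c}$ for each $c\ne l$. Put $G=[n]\setminus(J\cup\cR\cup\{l,u,v\})$. Obtain $\tilde Q^b_j$ from $Q$ by two changes:
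\begin{enumerate}
\item[(i)] for each $c\in G$, the entry $(j,c)$ is changed from $\bP_{jc}$ to $\bP_{lc}$;
\item[(ii)] a uniformly random one of $X_{ij1},\dots,X_{ijs}$ is overwritten by $b$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:approx}
\TV(Q^b_j,\tilde Q^b_j)\le\gamma+n^{-\Omega(1)}.
\end{equation}
Both laws arise by applying (ii) to a product law, so it suffices to compare the two underlying matrices. They differ only in the following groups of entries, and Lemma \ref{lem:chi}(c) bounds the contribution of each group.
\begin{itemize}
\item The entries $(u,l),(v,l),(u,j),(v,j)$ are at most $L^4/r$ in both matrices, by \eqref{eq:low} and \eqref{eq:rates}. They contribute $O(sL^4/r)=n^{-\Omega(1)}$.
\item The entry $(l,j)$ is $\bP_{jl}$ in one matrix and $\bP_{j_0j}$ in the other. By \eqref{eq:direct}, it contributes $O((sL^{3/2}/r)^{1/2})=n^{-\Omega(1)}$.
\item The other entries $(l,c)$ are $\bP_{jc}$ and $\bP_{j_0c}$. They contribute $n^{-\Omega(1)}$ by \eqref{eq:block}.
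\item The entries $(j,c)$ with $c\in J\setminus\{j\}$ are $\bP_{lc}$ and $\bP_{jc}$. As $j$ lies between $l$ and $w$, they contribute $n^{-\Omega(1)}$ by \eqref{eq:block}.
\item The remaining entries $(j,c)$ with $c\in\cR$ are $\bP_{lc}$ and $\bP_{jc}$. They contribute at most $\gamma$, because $l$ blends with $w$.
\end{itemize}

\medskip\noindent\textbf{Step 3: likelihood ratios.}
Write $\Lambda_j=d\tilde Q^b_j/dQ=Y_jV_j$, where $Y_j$ accounts for (i) and $V_j$ for (ii). The bounds below also show that these densities exist.

The factor $V_j$ is the fraction of $X_{ij1},\dots,X_{ijs}$ equal to $b$, divided by $Q(X_{ij1}=b)$. For $b=0$ it is at most $2$. For $b=1$, by \eqref{eq:rates}, exactly one of these outcomes is $1$ except with $\tilde Q^1_j$-probability at most $sL^4/r$. In that case $V_j=1/(s\bP'_{ij})\le r/(s\tau)\le n^{0.6}$.

The factor $Y_j$ is a product of likelihood ratios $\ell$ of single outcomes. We claim that each is at most $\Gamma=L^{22}$. If $l<w$ and $c\in G$, then $\bP_{lc}\ge\bP_{jc}\ge\bP_{wc}>\tau/r$. So a loss has $\ell\le1$, and by Lemma \ref{lem:chi}(b) a win has $\ell\le2+2L^{3/2}/\tau\le\Gamma$. If $l>w$, the same holds with wins and losses exchanged.

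Put $\lambda=1/\ln\Gamma\le1$. For $0\le\ell\le\Gamma$,
\begin{equation}\label{eq:power}
\ell^{1+\lambda}\le1+(1+\lambda)(\ell-1)+12(\sqrt\ell-1)^2 .
\end{equation}
For $\ell\le4$, this follows by multiplying $\ell^\lambda\le1+\lambda(\ell-1)$ by $\ell$ and using $(\ell-1)^2\le9(\sqrt\ell-1)^2$. For $\ell\ge4$, it follows from $\ell^{1+\lambda}\le e\ell\le4e(\sqrt\ell-1)^2$. For an outcome in column $c$ we have $\E_Q\ell=1$ and $\E_Q(\sqrt\ell-1)^2\le2\chi(\bP_{lc},\bP_{jc})$. Hence \eqref{eq:power} gives $\E_QY_j^{1+\lambda}\le\exp(24s\,d(l,w))$, and by Markov's inequality
\[
\tilde Q^b_j(Y_j>n^{0.2})\le n^{-0.2\lambda}\,\E_QY_j^{1+\lambda}\le\exp\Big(-\frac{L}{110\ln L}+24L^{2/3}\Big)\le e^{-\sqrt L}.
\]
Combining the two factors, $\tilde Q^b_j(\Lambda_j>n^{0.8})\le2e^{-\sqrt L}$.

\medskip\noindent\textbf{Step 4: averaging over the block.}
The variable $\Lambda_j$ depends only on comparisons between $j$ and $G\cup\{i\}$, a set disjoint from $J$. So under $Q$ the $\Lambda_j$ are independent with mean $1$. Let $\Lambda_j'=\Lambda_j\mathbf 1[\Lambda_j\le n^{0.8}]$. Then $\E_Q(\Lambda'_j)^2\le n^{0.8}$ and $\E_Q(\Lambda_j-\Lambda_j')\le2e^{-\sqrt L}$. Therefore
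\[
\TV\Big(\frac1{|J|}\sum_{j\in J}\tilde Q^b_j,\ Q\Big)\le\E_Q\Big|\frac1{|J|}\sum_{j\in J}\Lambda_j-1\Big|\le\sqrt{\frac{n^{0.8}}{|J|}}+4e^{-\sqrt L}=o(\gamma).
\]
With \eqref{eq:relabel} and \eqref{eq:approx}, this gives $|Q^b(\cE)-Q(\cE)|\le\gamma+o(\gamma)$.
\end{proof}

\subsection{Proof of the error bound}

\begin{proof}[Proof of Theorem \ref{thm:charge}]
Move along the segment in $\mathcal B$ from $\bP$ to the matrix in which the entries $(u,c)$ and $(v,c)$ are exchanged for all skewed $c$. Skewed columns have $p_c-q_c\le L\chi_c$. By \eqref{eq:derivative}, Lemma \ref{lem:hidden} and the definition of a hard pair, $\psi$ changes by at most
\[
2/L+6\gamma L\cdot s\,d(u,v)=o(1).
\]
Next replace the entry $(u,v)$ with $1-\bP_{uv}$. By \eqref{eq:direct} and Lemma \ref{lem:chi}(c), this also changes $\psi$ by $o(1)$. Finally exchange the labels $u$ and $v$. The resulting matrix $\bP^\circ$ is $\bP$ with the entries $(u,c)$ and $(v,c)$ exchanged for the \emph{regular} columns only. Let $\cE'$ be the event that $A^*$ outputs $T_{uv}$. By the symmetry of $A^*$,
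\begin{equation}\label{eq:twopoint}
\Pr\nolimits_{\bP^\circ}[\cE']\ge1-\delta-o(1),\qquad\text{while}\qquad\Pr\nolimits_{\bP}[\cE']=e_{uv}\le\delta .
\end{equation}
The two laws are within total variation distance $2\zeta$ by Lemma \ref{lem:chi}(c), which proves (a).

The log-likelihood ratio of $\bP^\circ$ to $\bP$ is
\[
\cL=-\sum_{c\text{ regular}}\ \sum_{t=1}^s(X_{uct}-X_{vct})\ln\frac{1+\beta_c}{1-\beta_c}.
\]
Its summands are independent and of size $O(1/L)$, and the logarithm is $(2+o(1))\beta_c$. Under $\bP$, the difference $X_{uct}-X_{vct}$ has mean $\beta_c\sigma_c$ and variance $(1-o(1))\sigma_c$; under $\bP^\circ$ the mean changes sign. So $\cL$ has mean $-(2+o(1))\zeta^2$ under $\bP$, mean $(2+o(1))\zeta^2$ under $\bP^\circ$, and variance $(4+o(1))\zeta^2$ under both.

By Chebyshev's inequality, $\Pr_{\bP^\circ}[\cL>3\zeta^2+5\zeta]\le1/5$. Thus $\cE'\cap\{\cL\le3\zeta^2+5\zeta\}$ has $\bP^\circ$-probability at least $1/4$, and changing measure gives (b).

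For (c), let $y=2\zeta^2-2\zeta z$, which is bounded. By (a) and the Berry--Esseen theorem (Fact \ref{fact:sums}),
\[
\Pr\nolimits_{\bP^\circ}[\cL>y]=1-\delta+o(1),\qquad\Pr\nolimits_{\bP}[\cL>y]=\Phi(z-2\zeta)+o(1).
\]
The event $\{\cL>y\}$ minimizes $\Pr_{\bP}[\cdot]-e^{-y}\Pr_{\bP^\circ}[\cdot]$. Comparing it with $\cE'$ and using \eqref{eq:twopoint} gives (c).
\end{proof}

\section{Tests for domination}\label{sec:dom}

In the domination problem of \cite{CGMS}, one observes two rows of coins, one of which has the larger mean in every column, and must decide which row it is. We use two tests for this task.

\subsection{The sign test}

A finite sequence $(\xi_t)$ with values in $\{-1,0,1\}$ \emph{passes the sign test} if
\[
\sum_t\xi_t>L^{0.6}\Big(\sum_t\xi_t^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:sign}
Let the $\xi_t$ be independent, and put $\mu=\sum_t\E\xi_t$ and $\nu=\sum_t\E\xi_t^2$.
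\begin{enumerate}
\item[(a)] If $\E\xi_t\le0$ for all $t$, then w.o.p.\ the sequence does not pass.
\item[(b)] If $\mu>0$ and $\mu^2/\nu\ge L^{1.4}$, then w.o.p.\ it passes.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), condition on all the $|\xi_t|$. Hoeffding's inequality bounds the probability of passing by $\exp(-L^{1.2}/2)$. For (b), note that $\nu\ge\mu$, and so $\nu\ge L^{1.4}$. By Bernstein's inequality, w.o.p.\ $\sum_t\xi_t\ge\mu/2\ge L^{0.7}\sqrt\nu/2$ and $\sum_t\xi_t^2\le2\nu$.
\end{proof}

\subsection{The hyperbolic sine statistic}

Consider one column, with $N$ independent tosses of each of two coins with means $p$ and $q$. Let $D_1,\dots,D_N\in\{-1,0,1\}$ be the differences between corresponding tosses, and let $M=\sum_tD_t^2$. Put $f=0$ if $M=0$, and otherwise
\[
f=\frac{1}{2\sqrt{\sinh x_0}}\left[\prod_{t=1}^N\Big(1+\frac{aD_t}{\sqrt M}\Big)-\prod_{t=1}^N\Big(1-\frac{aD_t}{\sqrt M}\Big)\right].
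\]
This is a discrete analogue of a multiple of $\sinh(a\sum_tD_t/\sqrt M)$. Let $B=n^{0.4}$, and let $\bar f$ be $f$ clipped to $[-B,B]$.

\begin{lemma}\label{lem:column}
Let $p\ge q$, $\chi=\chi(p,q)$ and $\beta=\beta(p,q)$.
\begin{enumerate}
\item[(a)] $\E\bar f\ge0$ and $\E\bar f^2\le1+2B\,\E\bar f$.
\item[(b)] If $N\chi\le L^{3/2}$, then $\E\bar f\ge N\chi/4-1/n$.
\item[(c)] If $N\chi\le L^{3/2}$ and $\beta\le1/L$, then $\E\bar f\ge(1-o(1))N\chi/\kappa-1/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $M\ge1$, the nonzero $D_t$ are independent signs with mean $\beta$. Put $y=\beta\sqrt M$ and
\[
g_M(x)=\tfrac12\big[(1+x/M)^M-(1-x/M)^M\big]=\sum_{j\text{ odd}}\binom Mj\frac{x^j}{M^j}.
\]
Then $\E[f\mid M]=g_M(ay)/\sqrt{\sinh x_0}$. Let $f_0$ be the same statistic computed from $M$ fair signs. Expanding the square gives $\E[f_0^2\mid M]=g_M(x_0)/\sinh x_0\le1$.

The statistic is odd and nondecreasing in the signs. For $M\ge2$ this holds because $a/\sqrt M<1$, and for $M=1$ it is a positive multiple of the single sign. So $\E[\bar f_0\mid M]=0$, and under a monotone coupling $\bar f\ge\bar f_0$. Hence $\E[\bar f\mid M]\ge0$ and $\bar f^2-\bar f_0^2\le2B(\bar f-\bar f_0)$, which proves (a).

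Write $x=ay$. We have $g_M(x)\ge x$ always, and $g_M(x)\ge x+x^3/27$ for $M\ge3$. If $M\le2$ then $x<2$. In all cases $g_M(x)\ge x^2/3$, and so
\begin{equation}\label{eq:crude}
\E[f\mid M]\ge\kappa y^2/3\ge y^2/3 .
\end{equation}
If $\beta\le1/L$, we claim that $g_M(x)\ge(1-o(1))x^2/\kappa^2$. For $x\le1$ this follows from $g_M(x)\ge x$. For $x>1$ we have $M\ge L^2/2$. The range $x\ge27$ is then covered by $g_M(x)\ge x^3/27$. On $[1,27]$, $g_M$ converges uniformly to $\sinh$ as $M\to\infty$, and $\sinh x\ge x^2/\kappa^2$ by the choice of $x_0$. This proves the claim, which says that
\begin{equation}\label{eq:sharp}
\E[f\mid M]\ge(1-o(1))\,y^2/\kappa\qquad\text{when }\beta\le1/L.
\end{equation}

It remains to account for the clipping. Let $Z=\sum_tD_t/\sqrt M$, which has conditional mean $y$. We have $|f|\le e^{a|Z|}$: for $M\ge2$ both products lie in $[0,e^{a|Z|}]$, and for $M=1$ we have $|f|<1$. If $y^2\le L^{7/4}$, then Fact \ref{fact:sums}(a) gives
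\[
\E\big[|f-\bar f|\bigm|M\big]\le B^{-4}\,\E\big[|f|^5\bigm|M\big]\le2n^{-1.6}e^{5ay+25a^2/2}\le1/n .
\]
For larger $y$ we use only $\E[\bar f\mid M]\ge0$. Since $M$ is binomial with mean $N\sigma(p,q)$, we have $\E y^2=N\chi$ and $\E y^4\le(N\chi)^2+N\chi$. So if $N\chi\le L^{3/2}$, then
\[
\E\big[y^2\,\mathbf 1[y^2\le L^{7/4}]\big]\ge N\chi-L^{-7/4}\,\E y^4\ge(1-o(1))N\chi .
\]
Parts (b) and (c) now follow from \eqref{eq:crude} and \eqref{eq:sharp}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $F$ be the sum of $\bar f$ over at most $n$ independent columns, each with $p\ge q$.
\begin{enumerate}
\item[(a)] W.o.p.\ $F>-L^{0.6}\sqrt n$.
\item[(b)] If $\E F\ge x\sqrt n$ with $0<x\le n^{0.1}$, then $\Pr[F\le x\sqrt n/2]\le e^{-x^2/28}$.
\item[(c)] If $\E F\ge x\sqrt n$ with $x$ in a fixed compact subset of $(0,\infty)$, then $\Pr[F\le0]\le\Phi(-x)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
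Let $\mu$ and $V$ be the mean and variance of $F$. By Lemma \ref{lem:column}(a), $\mu\ge0$ and $V\le n+2B\mu$. For $t\ge\mu/2$, Bernstein's inequality gives
\[
\Pr[F\le\mu-t]\le\exp\Big(-\frac{t^2}{2n+10Bt}\Big),
\]
and the right side decreases in $t$. Take $t=\mu+L^{0.6}\sqrt n$ for (a), and $t=\mu/2$ for (b).

For (c), if $V\le n^{0.9}$ then Chebyshev's inequality gives $\Pr[F\le0]=o(1)$. Otherwise the Berry--Esseen error is at most $2B/\sqrt V=o(1)$, and $\mu/\sqrt V\ge\mu/\sqrt{n+2B\mu}\ge x-o(1)$.
\end{proof}

\section{Reducing top-$K$ to domination}\label{sec:topk}

\subsection{The algorithm}

Split the samples into three disjoint batches of size $r'=\lfloor r/3\rfloor$. For distinct items $i,j$ and a column $c\notin\{i,j\}$, let $D_{ct}=X_{ict}-X_{jct}$. Let $F_{ij}=-F_{ji}$ be the sum of $\bar f$ over these columns, computed from all $r$ samples. Let $F'_{ij}$ be the same sum computed from batch 1 alone.

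For a set $W$ of columns, we say that $i$ \emph{beats $j$ on $W$} in a given batch if the sequence
\[
\xi_c=\sgn\Big(\sum_{t\text{ in the batch}}D_{ct}\Big),\qquad c\in W\setminus\{i,j\},
\]
passes the sign test, where $\sgn(0)=0$.

Algorithm \ref{alg:main} defines three relations $\rhd_0,\rhd_1,\rhd_2$, each of which certifies that one item ranks above another. Pairs left undecided are ordered by $F_{ij}$. The relations are evaluated only when needed, as explained in Section \ref{sec:time}.

\begin{algorithm}[ht]
\caption{The algorithm $\Alg$ for \topk}\label{alg:main}
\begin{algorithmic}[1]
\STATE Relabel the items at random. If $r<n^{1/4}$, output any $k$ items.
\STATE (Batch 1.) Set $i\rhd_0j$ if $F'_{ij}\ge L^{0.6}\sqrt n$, or if $(D_{ct})_t$ passes the sign test for some $c\notin\{i,j\}$, or if $(2X_{ijt}-1)_t$ passes the sign test.
\STATE (Batch 1.) Let $\deg^-(c)$ be the number of items that beat $c$ at least once, and $\deg^+(c)$ the number that lose to $c$ at least once. Let $\cU$ consist of the sets $\{c:\deg^-(c)\le t\}$ and $\{c:\deg^+(c)\le t\}$ for $t=0,\dots,n$.
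\STATE (Batch 2.) Set $i\rhd_1j$ if $i\rhd_0j$, or if $i$ beats $j$ on some $U\in\cU$.
\STATE Draw $\lceil L^{22}\rceil$ independent uniform items, called pivots. Add dummy pivots $\top,\bot$ with $\top\rhd_1c\rhd_1\bot$ for all items $c$. Let $\cW$ consist of the sets $\{c:g\rhd_1c\rhd_1h\}$ for pivots $g,h$.
\STATE (Batch 3.) Set $i\rhd_2j$ if $i\rhd_0j$, or if $i$ beats $j$ on some $W\in\cW$.
\STATE Define a tournament. If $i\rhd_2j$ holds and $j\rhd_2i$ does not, orient the edge from $i$ to $j$. Orient every other edge from $i$ to $j$ when $F_{ij}>0$, breaking ties arbitrarily.
\STATE Run the procedure of Lemma \ref{lem:select} on this tournament and return its output.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[{\cite[Lemma 7.1]{CGMS}}]\label{lem:select}
Suppose that a tournament on $n$ vertices has a $k$-set $T$ such that all edges between $T$ and its complement leave $T$. A randomized procedure with query access to the edges finds $T$. For each $\lambda\ge1$, it takes time $O(\lambda n)$ with probability at least $1-e^{-\lambda}$.
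\end{lemma}

Note that $\cU$ is independent of batch 2, and $\cW$ is independent of batch 3. Reversing every outcome reverses the three relations and leaves $\cU$ and $\cW$ unchanged, so we may use mirror symmetry in the analysis.

\subsection{Certifying the pairs that are not hard}

\begin{lemma}\label{lem:sound}
W.o.p.\ the following hold for all $i<j$. None of $j\rhd_0i$, $j\rhd_1i$, $j\rhd_2i$ is true. If $i$ and $j$ are not close, then $i\rhd_0j$.
\end{lemma}
\begin{proof}
The first statement follows from Lemmas \ref{lem:sign}(a) and \ref{lem:sum}(a), after conditioning on $\cU$ or $\cW$ where these are used.

For the second, suppose that $r\chi(\bP_{ic},\bP_{jc})>L^{3/2}$ for some $c$. If $c\notin\{i,j\}$, the sequence $(D_{ct})_t$ has $\mu^2/\nu=r'\chi(\bP_{ic},\bP_{jc})$. If $c\in\{i,j\}$, the sequence $(2X_{ijt}-1)_t$ has $\mu^2/\nu=2r'\chi(\bP_{ic},\bP_{jc})$. In both cases Lemma \ref{lem:sign}(b) applies. If there is no such $c$, then $s\,d(i,j)>L^{2/3}$, and Lemma \ref{lem:column}(b) gives
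\[
\E F'_{ij}\ge r'd(i,j)/4-O(L^{3/2})=\Omega(L^{2/3}\sqrt n).
\]
Now apply Lemma \ref{lem:sum}(b) with $x=2L^{0.6}$.
\end{proof}

The next lemma shows that a weak signal is enough on a set of columns with little noise.

\begin{lemma}\label{lem:set}
Let $i<j$, and let $W$ and $E\subseteq W\setminus\{i,j\}$ be fixed sets of columns such that
\[
\max_{c\in E}\,r\sigma(\bP_{ic},\bP_{jc})\le L^4,\qquad s\sum_{c\in E}(\bP_{ic}-\bP_{jc})\ge\gamma,\qquad\sum_{c\in W}\min(1,r\bP_{jc})=O(\tau n).
\]
Then in any one batch, w.o.p.\ $i$ beats $j$ on $W$.
\end{lemma}
\begin{proof}
Let $Z$ be a sum of $M\ge1$ independent signs with mean $\beta\ge0$. Since $\Pr[Z=x]\ge\Pr[Z=-x]$ for $x>0$, we have $\E\,\sgn(Z)\ge\E Z/M=\beta$. So for a column with parameters $\beta$ and $\sigma$,
\[
\E\xi_c\ge\beta\big(1-(1-\sigma)^{r'}\big)\ge\frac{\beta r'\sigma}{1+r'\sigma}=\frac{r'(\bP_{ic}-\bP_{jc})}{1+r'\sigma}\ge0 .
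\]
Hence $\mu=\sum_c\E\xi_c=\Omega(L^{-8}\sqrt n)$. The value $\xi_c=-1$ requires $j$ to beat $c$ at least once, so $\nu=\mu+2\sum_c\Pr[\xi_c=-1]\le\mu+O(\tau n)$. Thus $\mu^2/\nu=\Omega(L^4)$, and Lemma \ref{lem:sign}(b) applies.
\end{proof}

We apply this lemma twice. The first application shows that $\rhd_1$ sorts the items approximately.

\begin{lemma}\label{lem:sort}
W.o.p.\ the following hold whenever $l$ does not blend with $w$. If $l<w$, then $l\rhd_1h$ for all items $h\ge w+m$. If $l>w$, then $g\rhd_1l$ for all items $g\le w-m$.
\end{lemma}
\begin{proof}
By mirroring it suffices to treat $l<w$. By Lemma \ref{lem:sound} we may assume that $l$ and $h$ are close. Then $l$ and $w$ are close, so $E=\cR(l,w)$ satisfies
\[
s\sum_{c\in E}(\bP_{lc}-\bP_{hc})\ge s\sum_{c\in E}(\bP_{lc}-\bP_{wc})>\gamma .
\]
The set $E$ is a nonempty initial interval $[1,c^*]$. It omits $l$ by \eqref{eq:direct}, and hence omits $h$. On $E$, Lemma \ref{lem:chi}(b) gives $r\sigma(\bP_{lc},\bP_{hc})\le r(\bP_{lc}+\bP_{hc})\le3\tau+2L^{3/2}\le L^4$.

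It remains to find a set $U\in\cU$ that contains $E$ and has little noise. Let $\phi_{ic}=1-(1-\bP_{ic})^{r'}$, which is nonincreasing in $i$ and nondecreasing in $c$. Put $\Delta_c=\sum_i\phi_{ic}$. By Hoeffding's inequality, w.o.p.\ $|\deg^-(c)-\Delta_c|\le L\sqrt n$ for all $c$. On this event,
\[
U=\{c:\deg^-(c)\le\Delta_{c^*}+L\sqrt n\}\in\cU
\]
contains $E$, and each $c\in U$ with $c>c^*$ satisfies
\[
2L\sqrt n\ge\Delta_c-\Delta_{c^*}\ge\sum_{i=w+1}^{w+m}(\phi_{ic}-\phi_{ic^*})\ge m(\phi_{hc}-\tau).
\]
Also $\phi_{hc}\le\tau$ for $c\le c^*$. So $\phi_{hc}\le2\tau$ throughout $U$, which implies $r\bP_{hc}=O(\tau)$ there. Condition on batch 1 and apply Lemma \ref{lem:set} to batch 2.
\end{proof}

The second application is the other half of the dichotomy. It rests on the fact that the skewed columns of a pair are covered by a few intervals.

\begin{lemma}\label{lem:easy}
W.o.p.\ $u\rhd_2v$ for every pair $u\le k<v$ that is not hard.
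\end{lemma}
\begin{proof}
By Lemma \ref{lem:sound} we may assume that $u$ and $v$ are close, and we use the notation of Section \ref{sec:instance}. By mirroring, we may assume that the low columns that are not hidden have $s\sum_c(p_c-q_c)>1/(2L)$. Those with $rp_c\le1/n$ contribute at most $s/r=O(n^{-1/2})$ to this sum, and we discard them.

Put $\theta=1-1/(2L)$ and $I_j=\{c:p_c\ge\theta^j,\ q_c\le\theta^{j+1}\}$. Each $I_j$ is an interval, since rows are nondecreasing. By \eqref{eq:low} and $1-1/L\le\theta^2$, a low column with $\theta^j\le p_c<\theta^{j-1}$ lies in $I_j$. The remaining columns have $1/n<rp_c\le L^{7/2}$, so $O(L^2)$ of these intervals cover them. Hence some $I=I_j=[c_1,c_2]$ contains a set $E$ of low columns, none of them hidden, with
\[
s\sum_{c\in E}(p_c-q_c)=\Omega(L^{-3})\ge\gamma .
\]
On $I$ we have $\chi_c\ge(\sqrt{p_c}-\sqrt{q_c})^2\ge p_c/(16L^2)$, so
\begin{equation}\label{eq:inside}
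r\sum_{c\in I}q_c\le16L^2\,r\,d(u,v)=O(L^3\sqrt n).
\end{equation}

Condition on the first two batches and the pivots. W.o.p.\ the relation $\rhd_1$ agrees with the true order, Lemma \ref{lem:sort} holds, and every interval of $m$ ranks contains a pivot. Choose two pivots as follows.
\begin{itemize}
\item Let $w=\max(c_2,c_0)+m+1$. If $w+2m\le n$, let $h$ be a pivot in $[w+m,w+2m]$. No $l\in E$ blends with $w$, since it would then be hidden. So $l\rhd_1h$ for all $l\in E$. If $w+2m>n$, let $h=\bot$. In both cases, $c\rhd_1h$ implies $c\le w+2m$.
\item Let $w'=c_1-m-1$. If $w'-2m\ge c_0$, let $g$ be a pivot in $[w'-2m,w'-m]$. Again no $l\in E$ blends with $w'$, so $g\rhd_1l$ for all $l\in E$. If $w'-2m<c_0$, let $g=\top$. In both cases, $g\rhd_1c$ and $c\ge c_0$ imply $c\ge w'-2m$.
\end{itemize}
The set $W=\{c:g\rhd_1c\rhd_1h\}\in\cW$ therefore contains $E$, and $W\setminus I$ has only $O(m)$ columns $c\ge c_0$. Columns $c<c_0$ have $rq_c\le\tau$. With \eqref{eq:inside}, this gives $\sum_{c\in W}\min(1,rq_c)=O(\tau n)$. Finally $r\sigma_c\le L^4$ on $E$ by \eqref{eq:low}. Lemma \ref{lem:set}, applied to batch 3, completes the proof.
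\end{proof}

\subsection{Running time}\label{sec:time}

\begin{lemma}\label{lem:time}
Algorithm \ref{alg:main} can be implemented in time $O(n^2r)$ so that its error probability is at most
\[
\sum_{(u,v)\text{ hard}}\Pr[F_{uv}\le0]+o(1).
\]
\end{lemma}
\begin{proof}
Suppose that the conclusions of Lemmas \ref{lem:sound} and \ref{lem:easy} hold, and that $F_{uv}>0$ for every hard pair. Then all edges between $[k]$ and its complement leave $[k]$, and the output is correct. This gives the error bound if time is ignored.

In time $O(n^2r)$, count the wins of each item against each other item, in each batch and in total, and tabulate the factorials up to $r!$. The counts determine $\deg^\pm$, all sums $\sum_tD_{ct}$, and all $\xi_c$. To evaluate $\bar f$ or a one-column sign test, we also need $M=\sum_tD_{ct}^2$. It equals the sum of the two win counts minus twice the number of rounds in which both items win. Given the counts, this last number is hypergeometric.

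We draw it afresh from that law, independently for each unordered pair, each column, and each of $F$ and $F'$. Draws are made on demand and stored. For each fixed pair, this preserves the distributions of $F_{ij}$ and of the statistics defining $\rhd_0$. It also preserves the independence of $\cU$ from batch 2 and of $\cW$ from batch 3. Our analysis uses only these facts and union bounds, so it is unaffected.

We make each draw by inversion, scanning the values in order of distance from the mean. By Fact \ref{fact:sums}(a), w.o.p.\ every draw takes time $O(L\sqrt r)$. The family $\cU$ consists of two chains, so prefix sums perform all its tests for one pair in time $O(n)$. Thus evaluating $\rhd_1$ for one pair takes time $O(nL\sqrt r)$, and $O(nL^{22})$ evaluations determine $\cW$. Since $|\cW|=O(L^{44})$, one edge of the tournament costs $O(nL\sqrt r+nL^{44})$. When the tournament is correct across the boundary of $[k]$, Lemma \ref{lem:select} with $\lambda=L$ needs $O(nL)$ edges, except with probability $1/n$.

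The work after counting is then $O(n^2\sqrt r\,L^{45})$, which is $o(n^2r)$ because $r\ge n^{1/4}$. Halting after $O(n^2r)$ steps therefore adds only $o(1)$ to the error probability.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
We may assume that $r_{min}(S,1-\delta)$ is finite. Let $C=(1+2\eps)\kappa\sqrt n/z$. As $\eps$ is arbitrary, it suffices to show that $\Alg$ errs with probability at most $\delta$ for each integer $r\ge C\,r_{min}(S,1-\delta)$.

Put $s=\lfloor r/C\rfloor$. Then $s\ge r_{min}(S,1-\delta)$ and $C\le r/s\le2C$. So an algorithm $A^*$ as in Section \ref{sec:instance} exists. Let $(u,v)$ be hard and $\zeta=\zeta_{uv}$. By Theorem \ref{thm:charge}(a) and closeness, $(1-2\delta)/3\le\zeta\le L^{1/3}$. Apply Lemma \ref{lem:column}(c) to the regular columns and Lemma \ref{lem:column}(a) to the skewed ones. This gives
\[
\E F_{uv}\ge(1-o(1))\frac{r\zeta^2}{s\kappa}-1\ge(1+\eps)\frac{\zeta^2}{z}\sqrt n .
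\]
Choose a constant $\zeta_1$ such that $\exp(-y^4/(28z^2))\le\frac18\exp(-3y^2-5y)$ for all $y\ge\zeta_1$. There are two cases.
\begin{enumerate}
\item \textbf{Case 1}: $\zeta\ge\zeta_1$. Lemma \ref{lem:sum}(b) and Theorem \ref{thm:charge}(b) give $\Pr[F_{uv}\le0]\le e_{uv}/2$.
\item \textbf{Case 2}: $\zeta<\zeta_1$. Lemma \ref{lem:sum}(c), Theorem \ref{thm:charge}(c) and \eqref{eq:amgm} give
\[
\Pr[F_{uv}\le0]\le\Phi\big(-(1+\eps)\zeta^2/z\big)+o(1),\qquad e_{uv}\ge\Phi(-\zeta^2/z)-o(1).
\]
Here $\zeta$ ranges over a compact subset of $(0,\infty)$. On it, $\Phi(-\zeta^2/z)$ is bounded away from $0$, and the ratio of the two main terms is bounded by a constant less than $1$.
\end{enumerate}
So there is a constant $\vartheta<1$, depending only on $\delta$ and $\eps$, such that $\Pr[F_{uv}\le0]\le\vartheta\,e_{uv}$ for all hard pairs. By Lemma \ref{lem:time} and \eqref{eq:budget}, the error probability is at most $\vartheta\delta+o(1)\le\delta$.
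\end{proof}

\section{Hardness of top-$K$}\label{sec:hard}

We now prove Theorem \ref{thm:lb} by refining the construction of \cite[Section 8]{CGMS}. We tune the size of the perturbations, and compute the limiting Bayes error where that paper bounds mutual information. In this section $r$ tends to infinity with $n$ and $k$ fixed, and only afterwards is $n$ taken large.

\subsection{A hard distribution for top-$K$}

Let $\mathcal O=[n]\setminus\{k,k+1\}$. Fix strictly increasing numbers $(R_c)_{c\in\mathcal O}$, lying in $(1/4,1/2)$ for $c<k$ and in $(1/2,3/4)$ for $c>k+1$. Put $\lambda_c=a/\sqrt{2rR_c(1-R_c)}$. For $H\subseteq\mathcal O$, define $p_c$ and $q_c$ by
\[
\ln\frac{p_c}{1-p_c}=\ln\frac{R_c}{1-R_c}+\lambda_c\mathbf 1[c\in H],\qquad\ln\frac{q_c}{1-q_c}=\ln\frac{R_c}{1-R_c}-\lambda_c\mathbf 1[c\in H].
\]
The instance $S_{H,r}$ has $\bP_{kc}=p_c$ and $\bP_{k+1,c}=q_c$ for $c\in\mathcal O$, and $\bP_{ij}=3/4$ for $i<k$ and $j>k+1$. All entries within each of the groups $[1,k-1]$, $\{k,k+1\}$ and $[k+2,n]$ equal $1/2$.

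For large $r$, rows $k$ and $k+1$ are nondecreasing. A row $i<k$ and a row $j>k+1$ read, respectively,
\[
(\tfrac12,\dots,\tfrac12,\,1-p_i,\,1-q_i,\,\tfrac34,\dots,\tfrac34)\qquad\text{and}\qquad(\tfrac14,\dots,\tfrac14,\,1-p_j,\,1-q_j,\,\tfrac12,\dots,\tfrac12).
\]
So for large $r$ the matrix is SST, with entries in $[1/4,3/4]$. We first show that a tailored algorithm needs few samples.

\begin{lemma}\label{lem:known}
For every nonempty $H$, $\ \limsup_{r\to\infty}r_{min}(S_{H,r},1-\delta)/r\le z^2/(x_0|H|)$.
\end{lemma}
\begin{proof}
Fix $y>z^2/(x_0|H|)$. Use $s=\lceil yr\rceil$ samples and ignore any others. The limit of $\bP$ as $r\to\infty$ is SST, and its column $k$ is strictly decreasing apart from a tie between rows $k$ and $k+1$. The same is then true of its row sums. So counting wins identifies the label of every rank in $\mathcal O$, with probability tending to $1$.

Order the remaining two labels by their numbers of wins against $H$, giving weight $\lambda_c$ to a win against $c$. Since $p_c-q_c\sim2\lambda_cR_c(1-R_c)$ on $H$, the difference $\sum_{c\in H}\lambda_c\sum_{t\le s}(X_{kct}-X_{k+1,c,t})$ converges in law to a Gaussian with mean and variance both equal to $yx_0|H|$. The limiting error probability is $\Phi(-\sqrt{yx_0|H|})<\delta$.
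\end{proof}

\subsection{Proof of hardness}

Fix $\alpha>0$, and let $H$ contain each element of $\mathcal O$ independently with probability $\rho=\alpha/\sqrt n$.

\begin{lemma}\label{lem:bayes}
There are numbers $b_n$, depending only on $n$ and $\alpha$, with $\liminf_nb_n\ge\Phi(-\alpha\sqrt{\sinh x_0})$, such that every algorithm $A$ satisfies
\[
\liminf_{r\to\infty}\ \E_H\Pr[A\text{ fails on }S_{H,r}\text{ given }r\text{ samples}]\ge b_n .
\]
\end{lemma}
\begin{proof}
Reveal the label of every rank in $\mathcal O$. It remains to decide which of two labels has rank $k$, and the two answers are equally likely. Let $\Sigma_c$ be the number of wins of the first label against $c$, minus that of the second. Let $\E_0$ denote expectation when $H=\emptyset$; under this law the $\Sigma_c$ are independent and symmetric. Relative to it, the two hypotheses have densities
\[
\Lambda_\pm=\prod_{c\in\mathcal O}\Big(1-\rho+\rho\,\frac{e^{\pm\lambda_c\Sigma_c}}{\E_0e^{\lambda_c\Sigma_c}}\Big),
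\]
and every algorithm errs with probability at least $\frac12\E_0\min(\Lambda_+,\Lambda_-)$.

As $r\to\infty$, the vector $(\lambda_c\Sigma_c)_c$ converges in law to $(aZ_c)_c$, for independent standard Gaussians $Z_c$. Moreover,
\[
\E_0e^{\lambda_c\Sigma_c}=\big(1+2R_c(1-R_c)(\cosh\lambda_c-1)\big)^r\to e^{x_0/2}.
\]
Put $W_c^\pm=e^{\pm aZ_c-x_0/2}-1$. By Fatou's lemma for convergence in law, the required inequality holds with
\[
b_n=\tfrac12\,\E\min\Big(\prod_{c\in\mathcal O}(1+\rho W_c^+),\ \prod_{c\in\mathcal O}(1+\rho W_c^-)\Big).
\]

The variables $W_c^\pm$ exceed $-1$ and have finite third moments. They have mean $0$ and variance $e^{x_0}-1$, and $\E W_c^+W_c^-=e^{-x_0}-1$. For $\rho\le1/2$,
\[
\sum_c\ln(1+\rho W_c^\pm)=\rho\sum_cW_c^\pm-\frac{\rho^2}2\sum_c(W_c^\pm)^2+O\Big(\rho^3\sum_c|W_c^\pm|^3\Big).
\]
As $n\to\infty$, the central limit theorem and the law of large numbers show that these two sums converge jointly to a Gaussian pair $(G_+,G_-)$. Each has variance $V=\alpha^2(e^{x_0}-1)$ and mean $-V/2$, and their covariance is $\alpha^2(e^{-x_0}-1)$. After tilting by the density $e^{G_+}$, the difference $G_+-G_-$ is Gaussian with mean $2\alpha^2\sinh x_0$ and variance $4\alpha^2\sinh x_0$. By Fatou's lemma again and symmetry,
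\[
\liminf_nb_n\ge\tfrac12\E\min(e^{G_+},e^{G_-})=\E\big[e^{G_+}\mathbf 1[G_+<G_-]\big]=\Phi\big(-\alpha\sqrt{\sinh x_0}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $\eps\in(0,1)$ and $\alpha=(1-\eps)z/\sqrt{\sinh x_0}$. Then $\liminf_nb_n\ge\Phi(-(1-\eps)z)>\delta$. Call $H$ \emph{large} if $|H|\ge(1-\eps)\alpha\sqrt n$. The probability of this event depends only on $n$ and $\alpha$, and tends to $1$. Hence for $n\ge n_0(\delta,\eps)$ we have $b_n>\delta+\Pr[H\text{ is not large}]$.

Fix such an $n$, any $k$ and any algorithm $A$. By Lemma \ref{lem:bayes}, for every sufficiently large $r$ there is a large $H$ such that $A$, given $r$ samples, fails on $S_{H,r}$ with probability greater than $\delta$. Thus $r_{min}(S_{H,r},A,1-\delta)>r$. There are only finitely many sets $H$, so for large $r$ Lemma \ref{lem:known} also gives $r_{min}(S_{H,r},1-\delta)\le(1+\eps)rz^2/(x_0|H|)$. Therefore
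\[
\frac{r_{min}(S_{H,r},A,1-\delta)}{r_{min}(S_{H,r},1-\delta)}\ge\frac{x_0|H|}{(1+\eps)z^2}\ge\frac{(1-\eps)^2}{1+\eps}\cdot\frac{\kappa\sqrt n}{z}.
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Probability Preliminaries}

The proofs use the following classical inequalities.

\begin{fact}\label{fact:sums}
Let $Z$ be a sum of $N$ independent random variables, with mean $\mu$ and variance $V$, and let $t>0$.
\begin{enumerate}
\item[(a)] (Hoeffding.) If the summands lie in $[-1,1]$, then $\E e^{\lambda(Z-\mu)}\le e^{N\lambda^2/2}$ for all real $\lambda$. Each of $\Pr[Z\ge\mu+t]$ and $\Pr[Z\le\mu-t]$ is at most $e^{-t^2/(2N)}$. The same bounds hold for a hypergeometric variable with $N$ draws.
\item[(b)] (Bernstein.) If each summand is within $b$ of its mean, then each of these two probabilities is at most $\exp(-t^2/(2V+2bt/3))$.
\item[(c)] (Berry--Esseen.) If each summand is within $b$ of its mean and $V>0$, then for all real $x$,
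\[
\big|\Pr[Z\le x]-\Phi\big((x-\mu)/\sqrt V\big)\big|\le b/\sqrt V .
\]
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:tv}
For distributions on a finite set, the squared Hellinger distance is $H^2(\mu,\nu)=\sum_x(\sqrt{\mu(x)}-\sqrt{\nu(x)})^2$. Product distributions satisfy
\[
\TV\Big(\bigotimes_i\mu_i,\bigotimes_i\nu_i\Big)\le\min\Big\{\sum_i\TV(\mu_i,\nu_i),\ \Big(\sum_iH^2(\mu_i,\nu_i)\Big)^{1/2}\Big\}.
\]
\end{fact}

\end{document}
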